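\documentclass[11pt]{amsart}

\usepackage{booktabs}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{{\mathbb F}}
\def\GL{{\mathrm{GL}}}
\def\SL{{\mathrm{SL}}}
\def\PSL{{\mathrm{PSL}}}
\def\PGL{{\mathrm{PGL}}}
\def\PSU{{\mathrm{PSU}}}
\def\Sp{{\mathrm{Sp}}}
\def\PSp{{\mathrm{PSp}}}
\def\D{{\mathrm D}}
\def\K{{\mathrm K}}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{The non-soluble finite groups of conjugate rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{conjugate rank} of a finite group is the number of its distinct
conjugacy class lengths greater than $1$. We classify the non-soluble
groups of conjugate rank $3$, a problem posed by Camina and Camina.
\end{abstract}

\maketitle

\noindent
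{\small {\sc Keywords:}\quad
Conjugacy class length, Conjugate rank, Divisibility graph}

\section{Introduction}

Let $G$ be a finite group and let $\cs(G)$ be the set of lengths of its
non-central conjugacy classes. The number $|\cs(G)|$ is the
\emph{conjugate rank} of $G$. The \emph{divisibility graph} $\D(G)$ of
\cite{Survey} is obtained by joining two members of $\cs(G)$ whenever
one is a multiple of the other. We write $3\K_1$ for the graph with three
vertices and no edges.

It\^o proved in 1953 that groups of conjugate rank $1$ are nilpotent
\cite{Ito1}, and in 1970 that groups of conjugate rank $2$ are soluble
\cite{Ito2}. The structure of the latter was investigated by Camina
\cite{Camina} and determined by Dolfi and Jabara \cite{DJ}. Thus $3$ is
the first rank in which non-soluble groups can occur.

It\^o \cite{Ito3} showed that the simple groups of conjugate rank $3$ are
the groups $\SL(2,2^f)$ with $f\ge2$. Camina and Camina \cite{CC}
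extended this by showing that no other non-soluble group with trivial
centre has conjugate rank $3$, and they also dealt with groups whose
Sylow subgroups are abelian. They then asked for a classification of the
groups of conjugate rank $3$, and especially of the non-soluble ones
\cite[Question~3]{Survey}. The corresponding problem for character
degrees, that of finding the non-soluble groups with four degrees, was
solved by Malle and Moret\'o \cite{MM}.

In this paper we settle the non-soluble case, with no hypothesis on the
centre or on the Sylow subgroups. We do not attempt to classify the
soluble groups of conjugate rank $3$, which include all $p$-groups with
four class lengths. Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a finite group of conjugate rank at most $3$. Then $G$ is
non-soluble if and only if $\D(G)=3\K_1$.
\end{theorem}

A non-abelian group is an \emph{$F$-group} if no centraliser of a
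non-central element properly contains another. A non-abelian group whose
divisibility graph has no edges is an $F$-group, and the $F$-groups were
classified by Rebmann \cite{Rebmann}. Combining his list with
Theorem~\ref{main} gives the classification.

\begin{corollary}\label{cor:class}
A finite group $G$ is non-soluble of conjugate rank $3$ if and only if
one of the following holds.
\begin{enumerate}
\item For some prime power $q\ge4$ we have $G'\cong\SL(2,q)$, and
$G/Z(G)$ is isomorphic to $\PSL(2,q)$ or $\PGL(2,q)$.
\item $G/Z(G)\cong A_6$, and $G'$ is the Schur cover $6.A_6$.
\end{enumerate}
\end{corollary}

Navarro \cite{Navarro} showed that $\cs(G)$ does not in general determine
whether $G$ is soluble. In conjugate rank $3$ it does.

\begin{corollary}\label{cor:sets}
A finite group $G$ of conjugate rank $3$ is non-soluble if and only if
$\cs(G)=\{72,90,120\}$ or
\[
\cs(G)=\{(q^2-1)/d,\ q(q-1),\ q(q+1)\}
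\]
for some prime power $q\ge4$ and some divisor $d$ of $\gcd(2,q-1)$.
\end{corollary}

Zhou and Gorshkov \cite{ZG} have recently conjectured that $G$ is soluble
whenever $\D(G)$ is complete. Theorem~\ref{main} confirms this in
conjugate rank $3$. The proof of the theorem uses the classification of
the finite simple groups, through Lemma~\ref{lem:simple}.

\subsection{Example}\label{sec:example}

We compute the class lengths of the groups in Corollary~\ref{cor:class}.
Let $G$ be as in (1), with $q$ a power of the prime $p$, and let $d$ be
the index of $X=G/Z(G)$ in $\PGL(2,q)$. The group $X$ is partitioned by
its Sylow $p$-subgroups and its cyclic tori of orders $(q\pm1)/d$. The
preimage in $G$ of each of these subgroups is abelian; for a Sylow
$p$-subgroup this holds because the Sylow $p$-subgroups of $G'$ are
abelian.

The centraliser in $X$ of a non-trivial element is the member of the
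partition containing it, unless $q$ is odd and the element is an
involution, in which case it is dihedral of twice that order. For $q$ odd,
however, the preimage of a four-subgroup of $X$ is non-abelian. Indeed, it
contains an element of order $4$ of $G'$, and the stabiliser of such an
element in the action of $\PGL(2,q)$ on $\SL(2,q)$ is cyclic. So the
centralisers of the non-central elements of $G$ are exactly the preimages
of the members of the partition, and
\[
\cs(G)=\{(q^2-1)/d,\ q(q-1),\ q(q+1)\}.
\]
In case (2) we have $G=G'Z(G)$, so $\cs(G)=\cs(6.A_6)=\{72,90,120\}$ by
\cite{Atlas}. In each of these sets no member divides another.

For comparison, the soluble group $\GL(2,3)$ has $\cs(G)=\{6,8,12\}$.
For $q=2^f\ge4$ the perfect group $G=\F_q^2\rtimes\SL(2,q)$ has
\[
\cs(G)=\{q^2-1,\ q(q^2-1),\ q^3(q-1),\ q^3(q+1)\}.
\]
Thus in conjugate rank $4$ a non-soluble group can have a non-central
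soluble radical, and its divisibility graph can have edges.

\section{Background}

All groups are finite. The \emph{index} of $x\in G$ is
$\ind(x)=|G:C_G(x)|$. For a prime $p$ we write $n_p$ for the $p$-part of
an integer $n$. The Fitting subgroup of $G$ is $F(G)$, and the Schur
multiplier of a simple group $S$ is $M(S)$. The following facts are
standard; see \cite[Chapters~3 and~4]{Isaacs} for (3)--(6). We use (1)
and (2) without reference.

\begin{lemma}\label{lem:basic}
Let $G$ be a group, $N$ a normal subgroup and $p$ a prime.
\begin{enumerate}
\item Commuting elements $x,y$ of coprime orders satisfy
$C_G(xy)=C_G(x)\cap C_G(y)$.
\item The index of $xN$ in $G/N$ divides $\ind(x)$. If $x\in N$, so does
the index of $x$ in $N$.
\item If the order of $x$ is prime to $|N|$, then
$C_{G/N}(xN)=C_G(x)N/N$.
\item A $p$-group acting on a soluble $p'$-group leaves some Hall
$\pi$-subgroup invariant, for each set $\pi$ of primes.
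\item If $G$ is soluble, then $C_G(F(G))\le F(G)$. In particular, if also
$O_{p'}(G)=1$, then $C_G(O_p(G))\le O_p(G)$.
\item \textup{(Thompson)} Let $T\times B$ act on a $p$-group $P$, where
$T$ is a $p$-group and $B$ is a $p'$-group. If $B$ centralises $C_P(T)$,
then $B$ centralises $P$.
\end{enumerate}
\end{lemma}

We need two further results from the literature. The first is due to
Beltr\'an and Felipe \cite{BF} for $p$-soluble groups, and to Alemany,
Beltr\'an and Felipe \cite{ABF} in general.

\begin{theorem}\label{thm:abf}
Suppose that the set of indices of the $p'$-elements of a group is
$\{1,m\}$. Then $m$ has at most one prime divisor other than $p$.
\end{theorem}

The second is part of Rebmann's classification \cite{Rebmann}; see also
\cite{DHJ}.

\begin{theorem}\label{thm:rebmann}
Let $G$ be an $F$-group with centre $Z$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $G$ has an abelian normal subgroup of prime index.
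\item[(b)] $G/Z$ is a Frobenius group with kernel $N/Z$ and complement
$L/Z$, where $L$ is abelian, and either $N$ is abelian or $N/Z$ has prime
power order.
\item[(c)] $G/Z\cong S_4$.
\item[(d)] $G$ is the direct product of an abelian group and a group of
prime power order.
\item[(e)] $G/Z\cong\PSL(2,q)$ or $\PGL(2,q)$, and $G'\cong\SL(2,q)$, for
some $q\ge4$.
\item[(f)] $G/Z\cong\PSL(2,9)$ or $\PGL(2,9)$, and $G'\cong 6.A_6$.
\end{enumerate}
\end{theorem}

The next lemma supplies the final contradiction in our proof.

\begin{lemma}\label{lem:action}
Let $s$ and $t$ be distinct primes. Let a group $H$ act non-trivially on
an abelian $s$-group $V_s$ and non-trivially on an abelian $t$-group
$V_t$. Suppose that every element of $V_s$ and of $V_t$ has stabiliser
$1$ or $H$. Then $st$ does not divide $|H|$.
\end{lemma}

\begin{proof}
For $u\in\{s,t\}$ put $W_u=C_{V_u}(H)$. Then $C_{V_u}(h)=W_u\ne V_u$ for
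all $h\ne1$, so both actions are faithful. Suppose that $st$ divides
$|H|$.

We first find a non-trivial normal subgroup $N$ of prime power order. If
$|H|$ is odd, the Feit--Thompson theorem provides one. Otherwise let $i$
be an involution. For $v\in V_u$ we have $vv^i\in C_{V_u}(i)=W_u$, so $i$
inverts $V_u/W_u$. A product of two involutions therefore centralises both
$W_u$ and $V_u/W_u$, and so is a $u$-element. As this holds for $u=s$ and
for $u=t$, the product is trivial. Thus $i$ is the only involution, and we
take $N=\langle i\rangle$.

Choose $u\in\{s,t\}$ not dividing $|N|$. Then $V_u=W_u\times[V_u,N]$, and
the second factor is a non-trivial $H$-invariant $u$-group. An element of
order $u$ in $H$ fixes a non-trivial element of this factor, which is a
contradiction.
\end{proof}

\subsection{Three primes for each simple group}

We attach to each simple group three primes which separate its class
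lengths by a margin larger than the Schur multiplier. A related
comparison of class lengths with the multiplier is made in
\cite[Lemma~7]{ZG}.

\begin{lemma}\label{lem:simple}
Let $S$ be a non-abelian simple group. There is a set $\sigma$ of three
prime divisors of $|S|$ such that
\[
|y^S|_r>|M(S)|_r
\]
whenever $r,s\in\sigma$ are distinct and $y$ is a non-trivial $s$-element
of $S$.
\end{lemma}

\begin{proof}
It suffices to consider elements $y$ of prime order. Call $r$ and $s$
\emph{adjacent} if $S$ has an element of order $rs$. We have
$|S|_r>|M(S)|_r$ for every prime divisor $r$ of $|S|$ by
\cite[Corollary~2.5]{BFS}. So the inequality holds for non-adjacent
primes, and we are done if $|S|$ has three pairwise non-adjacent prime
divisors.

By the tables of Vasil'ev and Vdovin \cite{VV} (see also \cite{GM}), three
such primes exist unless $S$ is one of the seven groups in
Table~\ref{tab:small}, or $\PSp(4,q)$ with $q>2$, or one of certain groups
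$\PSL(3,q)$ and $\PSU(3,q)$ with $q$ odd. Here $\PSU(4,2)$ appears as
$\PSp(4,3)$. In each case we choose $\sigma=\{r,s,t\}$ with $t$ adjacent
to neither $r$ nor $s$, so that only the pair $r,s$ needs checking. For
the seven groups the table records the result, which is read off from
\cite{Atlas} or from cycle types.

\begin{table}[t]
\begin{center}
\begin{tabular}{lcccc}
\toprule
$S$ & $|M(S)|$ & $(r,s,t)$ & $\min|y^S|_r$ & $\min|x^S|_s$\\
\midrule
$A_9$ & $2$ & $(2,3,7)$ & $8$ & $27$\\
$A_{10}$ & $2$ & $(2,5,7)$ & $32$ & $5$\\
$A_{12}$ & $2$ & $(3,5,11)$ & $27$ & $5$\\
$J_2$ & $2$ & $(3,5,7)$ & $9$ & $5$\\
$\Sp(6,2)$ & $2$ & $(2,3,7)$ & $32$ & $9$\\
$\Omega^+(8,2)$ & $4$ & $(3,5,7)$ & $81$ & $5$\\
${}^3D_4(2)$ & $1$ & $(3,7,13)$ & $27$ & $7$\\
\bottomrule
\end{tabular}
\medskip
\caption{Seven groups in Lemma~\ref{lem:simple}. The minima are over
elements $x$ of order $r$ and $y$ of order $s$.}\label{tab:small}
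\end{center}
\end{table}

{\bf Case $\PSL(3,q)$, $\PSU(3,q)$ with $q$ odd}:\quad
Put $\epsilon=1$ or $-1$ respectively, and $d=\gcd(3,q-\epsilon)$. Let
$r=2$, let $s$ be the characteristic, and let $t$ be a prime divisor of
$(q^2+\epsilon q+1)/d$. None of these primes divides $|M(S)|=d$. By
\cite{SF}, elements of order $t$ have centralisers of order
$(q^2+\epsilon q+1)/d$. Elements of order $s$ have centralisers of order
$q^3(q-\epsilon)/d$ or $q^2$, and hence have even index. Involutions have
index divisible by $q^2$.

{\bf Case $\PSp(4,q)$ with $q>2$}:\quad
Here $|M(S)|=d=\gcd(2,q-1)$. Let $r=2$ if $q$ is odd, and let $r$ be a
prime divisor of $q+1$ if $q$ is even. Let $s$ be the characteristic and
let $t$ be an odd prime divisor of $q^2+1$. By \cite{Enomoto,Srinivasan},
elements of order $t$ have centralisers of order $(q^2+1)/d$, and elements
of order $r$ have index divisible by $s$. Elements of order $s$ have index
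divisible by $(q^4-1)/d$, and the $r$-part of this number exceeds $d_r$.
\end{proof}

\subsection{The setting}\label{sec:setting}

From here to the end of Section~\ref{sec:three}, $G$ is a non-soluble
group and $Z=Z(G)$. Let $K$ be minimal among the non-soluble normal
subgroups of $G$, and let $R$ be the soluble radical of $K$. Then $K$ is
perfect, and $K/R$ is a chief factor of $G$, isomorphic to $S^n$ for some
non-abelian simple group $S$. Every normal subgroup of $G$ properly
contained in $K$ lies in $R$. Hence, for normal subgroups $Y\le X$ of $G$,
\begin{equation}\label{eq:K}
\text{either $K$ centralises $X/Y$, or $C_K(X/Y)\le R$.}
\end{equation}

Fix a set $\sigma$ for $S$ as in Lemma~\ref{lem:simple}. Let
$p\in\sigma$ and let $G_p$ be a Sylow $p$-subgroup of $G$. The image of
$G_p\cap K$ in $S^n$ is a product of Sylow $p$-subgroups of the simple
factors. For each $G_p$-orbit on the factors, the corresponding subproduct
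contains a non-trivial element fixed by $G_p$, and by transitivity all its
coordinates in that orbit are non-trivial. Multiplying these elements and
lifting, we obtain a $p$-element
\[
x_p\in K\setminus R
\]
whose image in $S^n$ is fixed by $G_p$ and has all $n$ coordinates
non-trivial. These three elements are kept fixed.

For a soluble normal subgroup $E$ of $G$ and a prime $p$, we call
\[
L_p(E)=O_p\bigl(E/O_{p'}(E)\bigr)
\]
a \emph{$p$-layer}. A prime $p\in\sigma$ is \emph{active} if $K$ does not
centralise $L_p(R)$. By \eqref{eq:K}, no element of $K\setminus R$
centralises $L_p(R)$ in that case.

\section{Proof of the main theorem}

The main task is to show that the three elements $x_p$ have distinct
indices when $|\cs(G)|\le3$. In Section~\ref{sec:layers} we compare the
$p$-parts of these indices. Section~\ref{sec:small} contains the key
lemma, which produces two smaller class lengths when a Sylow subgroup of
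$C_G(x_u)$ centralises a suitable layer. Neither section needs a bound on
the conjugate rank. In Section~\ref{sec:two} we show that if two of the
three indices agree then all three do, and in Section~\ref{sec:three} we
exclude this. The results of the introduction are deduced in
Section~\ref{sec:end}.

\subsection{Elements acting on a layer}\label{sec:layers}

The use of Thompson's lemma to compare centraliser orders is well known,
and part (2) below is a version of \cite[Proposition~2.12]{DJ}.

\begin{lemma}\label{lem:layer}
Let $E$ be a soluble normal subgroup of $G$, and let $g$ be a
$p'$-element of $G$ which does not centralise $L_p(E)$.
\begin{enumerate}
\item For each $p$-subgroup $T$ of $C_G(g)$ there is a $p$-element
$v\in C_E(T)$ with $[v,g]\notin O_{p'}(E)$. In particular,
$T\langle v\rangle$ is a $p$-group properly containing $T$.
\item There is a $p$-element $v\in E$ with $[v,g]\notin O_{p'}(E)$ and
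$\ind(v)_p<\ind(g)_p$.
\item Every $p$-element $e\in C_G(g)$ satisfies $\ind(e)_p<\ind(eg)_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the intersection of the preimage of $L_p(E)$ with a Sylow
$p$-subgroup of $G$ containing $T$. Then $T$ normalises $P$, and the
natural map $P\to L_p(E)$ is a $T$-equivariant isomorphism. By
Lemma~\ref{lem:basic}(6), some element of $L_p(E)$ is fixed by $T$ but not
by $g$. Its preimage $v\in P$ satisfies (1).

For (2), take $T$ to be a Sylow $p$-subgroup of $C_G(g)$, and note that
$T\langle v\rangle\le C_G(v)$. For (3), take $T$ to be a Sylow
$p$-subgroup of $C_G(eg)$. Then $e\in Z(T)$, so
$T\langle v\rangle\le C_G(e)$.
\end{proof}

We say that a member of $\cs(G)$ is \emph{$p$-minimal} if no member has a
smaller $p$-part. The element $v$ in Lemma~\ref{lem:layer}(2) is
non-central, so we obtain the following.

\begin{corollary}\label{cor:minimal}
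A $p'$-element of $G$ whose index is $1$ or $p$-minimal centralises every
$p$-layer.
\end{corollary}

\begin{lemma}\label{lem:compare}
Let $p$ and $u$ be distinct primes in $\sigma$.
\begin{enumerate}
\item If $p$ is not active, then $\ind(x_p)_p<\ind(x_u)_p$.
\item In all cases, $\ind(x_u)$ is not $p$-minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $p$ is not active, and use bars for images modulo
$O_{p'}(R)$. By Lemma~\ref{lem:basic}(5), $\overline R=L_p(R)$. This is a
central $p$-subgroup of the perfect group $\overline K$, with quotient
$S^n$, so $|\overline R|\le|M(S)|_p^n$. The $G_p$-orbit of
$\overline{x_p}$ lies in the coset $\overline{x_p}\,\overline R$. By
Lemma~\ref{lem:basic}(3) it follows that
\[
\ind(x_p)_p\le|\overline R|\le|M(S)|_p^n.
\]
On the other hand, $\ind(x_u)$ is divisible by the index of $x_uR$ in
$S^n$, whose $p$-part exceeds $|M(S)|_p^n$ by Lemma~\ref{lem:simple}.
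This proves (1), and also (2) when $p$ is not active. If $p$ is active,
then (2) follows from Corollary~\ref{cor:minimal}.
\end{proof}

\subsection{Producing smaller class lengths}\label{sec:small}

Given a non-empty subset $\pi$ of $\sigma$, we write
\[
O=O_{\pi'}(R),\qquad P_u=O_u(R/O)\quad(u\in\pi).
\]
The set $\pi$ will be specified whenever this notation is used. The group
$F(R/O)$ is the direct product of the $P_u$. Each $P_u$ is a $u$-layer,
namely that of its preimage in $R$.

If $K$ centralises every $P_u$, then $R/O=F(R/O)$ by
Lemma~\ref{lem:basic}(5), and so $K$ centralises $L_u(R)$ for all
$u\in\pi$. Hence
\begin{equation}\label{eq:bottom}
\text{if $\pi$ contains an active prime, then $K$ acts non-trivially on
some $P_u$.}
\end{equation}

\begin{lemma}\label{lem:key}
Let $p\in\pi\subseteq\sigma$. Let $U$ be a product of some of the groups
$P_w$ with $w\in\pi\setminus\{p\}$, and suppose that $K$ acts
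non-trivially on $U$. Let $u\in\sigma\setminus\{p\}$ satisfy
$\ind(x_u)_p\le\ind(x_p)_p$, and suppose that a Sylow $p$-subgroup $T$ of
$C_G(x_u)$ centralises $U$. Then $T\not\le Z$, and $T$ centralises a
subgroup $Q$ of $R$ which maps isomorphically onto $U$ and has the
following properties.
\begin{enumerate}
\item $\ind(ej)_p<\ind(x_u)_p$ for all $e\in Z(T)$ and $j\in Q$.
\item For each $e\in Z(T)$ there is $j\in Q$ such that $\ind(e)$ is a
proper divisor of $\ind(ej)$.
\end{enumerate}
Moreover, if $U$ is the product of all $P_w$ with
$w\in\pi\setminus\{p\}$, then $K$ acts non-trivially on $P_p$.
\end{lemma}

\begin{proof}
By hypothesis $|T|\ge|C_G(x_p)|_p>|Z|_p$, so $T\not\le Z$. Put
$D=C_G(U)$ and $E=D\cap K$. These are normal subgroups of $G$, and
$O\le E\le R$ by \eqref{eq:K}.

We claim that $K$ does not centralise $L_p(E)$. Suppose that it does, and
use bars for images modulo $O_{p'}(E)$. By Lemma~\ref{lem:basic}(5),
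$\overline E=L_p(E)$, so
\[
[\overline D,\overline K]\le\overline E\le Z(\overline K).
\]
As $K$ is perfect, the Three Subgroups Lemma gives
$[\overline D,\overline K]=1$. Now $T\le D$ and $x_p\in K\setminus D$.
Thus $\overline T\langle\overline{x_p}\rangle$ is a $p$-group of order
greater than $|T|$ which centralises $\overline{x_p}$. By
Lemma~\ref{lem:basic}(3) we get $|C_G(x_p)|_p>|T|$, a contradiction. This
proves the claim.

By \eqref{eq:K}, $x_u$ does not centralise $L_p(E)$. So
Lemma~\ref{lem:layer}(1) gives $v\in C_E(T)$ such that
$T_1=T\langle v\rangle$ is a $p$-group larger than $T$. Since $v\in E$, we
have $T_1\le D$. The preimage of $U$ in $R$ is a soluble $p'$-group, so by
Lemma~\ref{lem:basic}(4) it has a $T_1$-invariant Hall $\pi$-subgroup $Q$.
This subgroup maps isomorphically onto $U$, and $[Q,T_1]\le Q\cap O=1$.

Let $e\in Z(T)$. Then $T_1$ centralises $ej$ for every $j\in Q$, which
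proves (1). As $x_u\notin D$, some $j\in Q$ does not commute with $x_u$.
Then $x_u$ lies in $C_G(e)$ but not in $C_G(ej)=C_G(e)\cap C_G(j)$, which
proves (2).

Finally, suppose that $F(R/O)=U\times P_p$ and that $K$ centralises
$P_p$. Then $E/O\le Z(F(R/O))$ by Lemma~\ref{lem:basic}(5). Hence
$L_p(E)$ is $G$-isomorphic to a subgroup of $P_p$ and is centralised by
$K$, contrary to the claim.
\end{proof}

In particular, any non-central element $e$ of $G$ lying in $Z(T)$ yields
\emph{two} distinct members of $\cs(G)$, namely $\ind(e)$ and $\ind(ej)$,
whose $p$-parts are smaller than $\ind(x_u)_p$.

To verify the hypothesis on $T$ we use the following notion. For
$u\in\sigma$, call $x_u$ \emph{tame} if every $u'$-element of $C_G(x_u)$
is central in $C_G(x_u)$.

\begin{lemma}\label{lem:tame}
Let $u\in\sigma$.
\begin{enumerate}
\item If $x_u$ is not tame, then some $c\in\cs(G)$ is a proper multiple of
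$\ind(x_u)$. If moreover there is only one such $c$, then $c/\ind(x_u)$
has at most one prime divisor other than $u$.
\item If $x_u$ is tame and $p\ne u$, then the Sylow $p$-subgroup of
$C_G(x_u)$ is central in $C_G(x_u)$ and centralises every $u$-layer.
\end{enumerate}
\end{lemma}

\begin{proof}
A $u'$-element $f$ of $C_G(x_u)$ has index $\ind(x_uf)/\ind(x_u)$ in
$C_G(x_u)$. So (1) follows from Theorem~\ref{thm:abf}. If $x_u$ is tame,
then $\ind(x_uf)=\ind(x_u)$ for every such $f$. Lemma~\ref{lem:layer}(3),
applied to the prime $u$ with $e=x_u$ and $g=f$, shows that $f$
centralises every $u$-layer.
\end{proof}

\subsection{Two equal indices}\label{sec:two}

In this section and the next we work under the following hypothesis, which
we shall prove to be contradictory.
\begin{equation}\tag{H}
|\cs(G)|\le3,\qquad\sigma=\{r,s,t\},\qquad\ind(x_r)=\ind(x_s)=b.
\end{equation}
By Lemma~\ref{lem:compare}, both $r$ and $s$ are active, and $b$ is
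neither $r$-minimal nor $s$-minimal.

\begin{lemma}\label{lem:bothtame}
Assume \textup{(H)}. Then $x_r$ and $x_s$ are tame.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $x_s$. Suppose that $x_s$ is not tame.
By Lemma~\ref{lem:tame}(1), $b$ has a proper multiple $c$ in $\cs(G)$.
Neither $b$ nor $c$ is $r$-minimal or $s$-minimal. Hence
$\cs(G)=\{a,b,c\}$, where $a$ is both $r$-minimal and $s$-minimal. In
particular, $c$ is the only proper multiple of $b$ in $\cs(G)$, and
Lemma~\ref{lem:tame}(1) provides a prime $p\in\{r,t\}$ which does not
divide $c/b$.

By Lemma~\ref{lem:compare}(2) we have $\ind(x_t)\ne a$. Therefore
\[
\ind(x_p)_p=b_p=c_p=\ind(x_s)_p.
\]
By Lemma~\ref{lem:compare} again, $p$ is active and $a$ is $p$-minimal.
Take $\pi=\{p,s\}$.

We show that $K$ acts non-trivially on $P_s$. As $s$ is active,
Lemma~\ref{lem:layer}(2) gives an $s$-element $v\in R$ with
$[v,x_r]\notin O_{s'}(R)$ and $\ind(v)_s<b_s$. Then $\ind(v)=a$, so $v$
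centralises $P_p$ by Corollary~\ref{cor:minimal}. If $K$ centralised
$P_s$, then $vO$ would centralise $F(R/O)$, and so would lie in $P_s$ by
Lemma~\ref{lem:basic}(5). This would give $[v,x_r]\in O\le O_{s'}(R)$,
which is false.

Since $|C_G(x_s)|_p=|C_G(x_p)|_p>|Z|_p$, there is a $p$-element
$e\in C_G(x_s)\setminus Z$. Let $T$ be a Sylow $p$-subgroup of
$C_G(ex_s)$, so that $e\in Z(T)$. As $\ind(ex_s)\in\{b,c\}$ and
$b_p=c_p$, the group $T$ is also a Sylow $p$-subgroup of $C_G(x_s)$. Since
$p$ is active, Lemma~\ref{lem:layer}(3) gives
\[
\ind(f)_p<\ind(fx_s)_p=b_p\qquad\text{for all }f\in T.
\]
So every element of $T$ has index $1$ or $a$, and $T$ centralises $P_s$ by
Corollary~\ref{cor:minimal}.

Now Lemma~\ref{lem:key}, with $U=P_s$ and $u=s$, gives two members of
$\cs(G)$ whose $p$-parts are smaller than $b_p=c_p$. This is impossible.
\end{proof}

\begin{lemma}\label{lem:shape}
Assume \textup{(H)}. Then $\cs(G)$ consists of three numbers $a,a',b$, and
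$a$ divides both $a'$ and $b$. Moreover, $x_r$, $x_s$ and $x_t$ are all
tame and all have index $b$.
\end{lemma}

\begin{proof}
Take $\pi=\{r,s\}$. By \eqref{eq:bottom} and symmetry, we may assume that
$K$ acts non-trivially on $P_s$. By Lemmas~\ref{lem:bothtame}
and~\ref{lem:tame}(2), the Sylow $r$-subgroup $T$ of $C_G(x_s)$ is central
in $C_G(x_s)$ and centralises $P_s$. Apply Lemma~\ref{lem:key} with $p=r$,
$U=P_s$ and $u=s$, and choose $e\in T\setminus Z$. We obtain $a=\ind(e)$
and a proper multiple $a'\in\cs(G)$ of $a$ with $a'_r<b_r$. Thus
$\cs(G)=\{a,a',b\}$. Also $a$ divides $b$, since $C_G(x_s)\le C_G(e)$. In
particular, $a$ is $p$-minimal for every prime $p$.

The last assertion of Lemma~\ref{lem:key} shows that $K$ acts
non-trivially on $P_r$. We may therefore repeat the argument with $r$ and
$s$ interchanged. The two class lengths so obtained must again be $a$ and
$a'$, whence
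\begin{equation}\label{eq:parts}
a'_r<b_r\quad\text{and}\quad a'_s<b_s.
\end{equation}

By Lemma~\ref{lem:compare}(2), $\ind(x_t)\ne a$. Suppose that
$\ind(x_t)=a'$. The only possible proper multiple of $a'$ in $\cs(G)$ is
$b$, and if $a'$ divides $b$, then $rs$ divides $b/a'$ by
\eqref{eq:parts}. So $x_t$ is tame by Lemma~\ref{lem:tame}(1). Let $T_0$
be the Sylow $r$-subgroup of $C_G(x_t)$, which is abelian. As $r$ is
active, Lemma~\ref{lem:layer}(3) gives
\[
\ind(f)_r<\ind(fx_t)_r=a'_r\qquad\text{for all }f\in T_0.
\]
Hence every element of $T_0$ has index $1$ or $a$, and $T_0$ centralises
$P_s$ by Corollary~\ref{cor:minimal}. Since $\ind(x_t)_r<\ind(x_r)_r$,
Lemma~\ref{lem:key} applies with $p=r$, $U=P_s$ and $u=t$. It gives two
members of $\cs(G)$ whose $r$-parts are smaller than $a'_r$, contradicting
\eqref{eq:parts}.

Therefore $\ind(x_t)=b$. By \eqref{eq:parts}, $b$ has no proper multiple
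in $\cs(G)$, so $x_t$ is tame.
\end{proof}

\subsection{Three equal indices}\label{sec:three}

The conclusion of Lemma~\ref{lem:shape} is symmetric in the three primes,
and we now exploit this symmetry.

\begin{lemma}\label{lem:noH}
Hypothesis \textup{(H)} cannot hold.
\end{lemma}

\begin{proof}
Assume (H), let $a,a'$ be as in Lemma~\ref{lem:shape}, and put $m=a'/a$.
Take $\pi=\sigma$. For distinct $p,u\in\sigma$, let $T_{p,u}$ be the Sylow
$p$-subgroup of $C_G(x_u)$. By Lemma~\ref{lem:tame}(2), it is abelian and
centralises $P_u$.

Suppose that $K$ acts non-trivially on $P_u$, and let
$p\in\sigma\setminus\{u\}$. Apply Lemma~\ref{lem:key} with $U=P_u$. For
each $e\in T_{p,u}\setminus Z$ it shows that $\ind(e)$ and some proper
multiple of $\ind(e)$ both lie in $\{a,a'\}$. Thus $\ind(e)=a$. By
Corollary~\ref{cor:minimal}, $T_{p,u}$ centralises $P_w$ for both primes
$w\in\sigma\setminus\{p\}$. We may therefore apply Lemma~\ref{lem:key}
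again, with $U$ the product of these two groups, and conclude that $K$
acts non-trivially on $P_p$.

By \eqref{eq:bottom}, it follows that $K$ acts non-trivially on each of
$P_r$, $P_s$ and $P_t$. So the previous paragraph applies to every pair of
distinct primes $p,u\in\sigma$.

Now let $r,s,t$ be the members of $\sigma$ in an arbitrary order. Choose
$e\in T_{r,t}\setminus Z$ and put $C=C_G(e)$, a subgroup of index $a$. By
Lemma~\ref{lem:key}, with $p=r$, $U=P_s\times P_t$ and $u=t$, there is a
subgroup $Q=Q_s\times Q_t$ of $C$ which maps isomorphically onto
$P_s\times P_t$ and satisfies $\ind(ej)\in\{a,a'\}$ for all $j\in Q$. In
other words,
\[
|C:C_C(j)|\in\{1,m\}\qquad\text{for all }j\in Q.
\]
The element $x_t$ lies in $C$, and by \eqref{eq:K} it centralises neither
$P_s$ nor $P_t$. So neither $Q_s$ nor $Q_t$ is central in $C$. For
$j\in Q_s\setminus Z(C)$ and $k\in Q_t\setminus Z(C)$, the subgroups
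$C_C(j)$, $C_C(k)$ and $C_C(jk)=C_C(j)\cap C_C(k)$ all have index $m$ in
$C$, and hence coincide. Thus all such elements $j$ and $k$ have one and
the same centraliser $C_0$ in $C$, and $C_0=C_C(Q)$. As $Q_s$ and $Q_t$
commute, both lie in $C_0$. Hence $Q$ is abelian.

Use bars for images modulo $O$. Let $j$ be an element of $Q_s$ or $Q_t$
outside $Z(C)$. Applying Lemma~\ref{lem:basic}(3) to $ej$, we find that
$C_{\overline C}(\overline{j})=\overline{C_0}$. It follows that
$\overline{C_0}$ is the kernel of the action of $\overline C$ on
$P_s\times P_t$. In the action of $H=\overline C/\overline{C_0}$, every
element of $P_s$ and of $P_t$ has stabiliser $1$ or $H$. Moreover,
\[
m=|H|\cdot|C\cap O:C_0\cap O|,
\]
so $m$ and $|H|$ have the same prime divisors in $\sigma$.

The image of $x_t$ in $H$ is a $t$-element acting non-trivially on both
$P_s$ and $P_t$. Hence $t$ divides $m$. The number $m$ does not depend on
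the order chosen for $r,s,t$, so $s$ divides $m$ as well. Thus $st$
divides $|H|$, contrary to Lemma~\ref{lem:action}.
\end{proof}

\subsection{Completing the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be non-soluble with $|\cs(G)|\le3$. By Lemma~\ref{lem:noH}, the
three numbers $\ind(x_p)$ with $p\in\sigma$ are distinct, so they make up
$\cs(G)$. By Lemma~\ref{lem:compare}(2), $\ind(x_p)$ is the only
$p$-minimal one. It is therefore divisible by neither of the others, and
$\D(G)=3\K_1$.

Conversely, suppose that $\D(G)=3\K_1$. Then $G$ is an $F$-group. In each
of the cases (a)--(d) of Theorem~\ref{thm:rebmann}, we show that $\cs(G)$
is a union of at most two chains under divisibility, which is impossible.

In case (a), let $A$ be the abelian normal subgroup. The non-central
elements of $A$ have index $|G:A|$, and the elements outside $A$ have
index $|A:Z|$. In case (b), the elements outside $N$ have index $|N:Z|$.
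An element $x\in N\setminus Z$ has index $|L:Z|\cdot|x^N|$, and the
numbers $|x^N|$ are powers of a single prime. In case (c) all indices
divide $24$, and in case (d) they are powers of a single prime.

So (e) or (f) holds, and $G$ is non-soluble.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:class} and~\ref{cor:sets}]
By Theorem~\ref{main}, a non-soluble group of conjugate rank $3$ is an
$F$-group, so it satisfies (e) or (f) of Theorem~\ref{thm:rebmann}. In
case (f) we have $Z(G')\le Z(G)$. The elements of
$\PGL(2,9)\setminus\PSL(2,9)$ invert the subgroup of order $3$ of the
multiplier of $A_6$ (see \cite{Atlas}), so $G/Z(G)\cong A_6$. Hence $G$ is
one of the groups in Corollary~\ref{cor:class}.

In Section~\ref{sec:example} we saw that these groups have conjugate rank
$3$, with the class lengths listed in Corollary~\ref{cor:sets}. Finally,
any group with one of these sets of class lengths has divisibility graph
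$3\K_1$, and so is non-soluble by Theorem~\ref{main}.
\end{proof}

\end{document}
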